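\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\GL}{{\rm GL}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Exact polar decomposition]{Exact polar decomposition over
non-archimedean local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field
of any characteristic, $P$ a minimal parabolic subgroup and $H$ any
algebraic subgroup. We prove that there is a decomposition $G=KAH$, with
$K$ compact and $A$ a finite union of split tori, if and only if $H$ has
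finitely many orbits on $G/P$.

In that case the $H$-translates of finitely many apartments cover the
whole Bruhat-Tits building. Hence $K$ can be taken to be a special maximal
compact subgroup, $A$ being then a finite union of centralizers of maximal
split tori.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a non-archimedean local field and $H$ an algebraic subgroup of
$\GL(n,k)$. One may ask whether \emph{there are finitely many bases of
$k^n$ such that every lattice, once moved by a suitable element of $H$, is
spanned by multiples of the vectors of one of them}.

Take for $H$ the orthogonal group of a non-degenerate quadratic form.
If the residual characteristic is odd, orthogonal bases will do. Over
$\mathbb Q_2$ they will not, but the answer is still yes. Over
$\mathbb F_2((t))$ the answer is no, already for the form $xy$. This paper
answers the question for all algebraic subgroups of all reductive groups.

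Let $k$ be a non-archimedean local field of arbitrary characteristic,
${\bf G}$ a connected reductive $k$-group and ${\bf P}$ a minimal parabolic
$k$-subgroup. Groups of $k$-points are written $G$, $P$, and so on.
Let $X_G$ be the (extended) Bruhat-Tits building of $G$, and let $K_0$ be
the stabilizer of a special point $x_0\in X_G$. It is a maximal compact
subgroup of $G$.

\begin{Thm}\label{main}
For any algebraic $k$-subgroup ${\bf H}$ of ${\bf G}$, the following are
equivalent.
\begin{enumerate}
\item[(i)] $H$ has finitely many orbits on $G/P$.
\item[(ii)] $H$ has at least one, and only finitely many, open orbits on
$G/P$.
\item[(iii)] $G=KAH$ for some compact subset $K$ of $G$ and some finite
union $A$ of groups of $k$-points of $k$-split tori of ${\bf G}$.
\item[(iv)] There are maximal $k$-split tori ${\bf T}_1,\dots,{\bf T}_n$
of ${\bf G}$, with centralizers ${\bf Z}_1,\dots,{\bf Z}_n$, such that
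$$G=K_0\,(Z_1\cup\dots\cup Z_n)\,H .$$
\end{enumerate}
\end{Thm}

If ${\bf G}$ is split, then $Z_i=T_i$. In general the centralizers are
needed, as they are in the Cartan decomposition: take for $G$ the
multiplicative group of a non-commutative division algebra, and $H=1$.
The main step is the following geometric statement.

\begin{Thm}\label{cover}
If $H$ has finitely many orbits on $G/P$, there are apartments
$\A_1,\dots,\A_n$ such that
$$X_G=H\A_1\cup\dots\cup H\A_n .$$
They can be chosen to contain any given point of $X_G$.
\end{Thm}

Benoist and Oh \cite{BO} proved (iii) for symmetric subgroups when
${\rm char}(k)\ne2$. They showed that every point of $X_G$ is within
bounded distance of an $H$-translate of one of finitely many flats.
For symmetric subgroups in odd residual characteristic, Delorme and
S\'echerre \cite{DS} proved that the apartments stable under the
involution cover $X_G$, which gives Theorem \ref{cover} in that case, and
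they obtained a decomposition with the group $K_0$ for split ${\bf G}$.

In characteristic zero, (iii) was extended to spherical subgroups of split
groups by Sakellaridis and Venkatesh \cite[Lemma 5.3.1]{SV}, and then by
Knop and Kr\"otz \cite[\S13]{KK} to all $k$-spherical subgroups, that is,
those with a Zariski open orbit on ${\bf G}/{\bf P}$. The real case is in
\cite{KKSS}. For spherical varieties over a number field, Sakellaridis
\cite[\S2.3]{Sa} obtained decompositions with the group $K_0$ outside a
finite set of places, following \cite{LV} and \cite{GN}. These works use
equivariant compactifications and the local structure theorem in
characteristic zero. They also describe the torus part by a valuation
cone, which we do not attempt.

Theorem \ref{main} goes beyond these results in three ways. It holds in
every characteristic. It replaces the unspecified compact set by the group
$K_0$, and the bounded distance by $0$, with no residual characteristic
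excluded. And its hypothesis is necessary. The hypothesis of sphericity
would not be sufficient in any positive characteristic (section
\ref{secpositive}). The implication (ii)$\Rightarrow$(i) is due to Knop
and Zhgoon \cite{KZ} in characteristic zero.

The proof of Theorem \ref{cover} is an induction based on convexity.
When $H$ lies in no proper parabolic subgroup, we find a convex subset
$Y$ of $X_G$ on which $H$ acts cocompactly and whose faces have only
finitely many directions. Every point outside $Y$ lies on a ray normal to
$Y$, as in the classical proof for real symmetric spaces recalled in
\cite[\S5.1]{BO}. The feet of the normal rays with a given endpoint form a
convex set which embeds isometrically in the building of a Levi subgroup.
Modulo $H$, only finitely many such sets occur.

Section \ref{secbuilding} contains what we need on buildings, and section
\ref{secconvex} the construction of $Y$. In section \ref{seckah} we prove
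Theorem \ref{cover} and the implications
(i)$\Rightarrow$(iv)$\Rightarrow$(iii). The implications
(iii)$\Rightarrow$(ii)$\Rightarrow$(i) are proved in section
\ref{secconverse}. Section \ref{secexample} gives examples, and recovers
the theorem of \cite{BO} in its original form.

\section{Bruhat-Tits buildings and parabolic subgroups}
\label{secbuilding}

The first two subsections recall standard facts; see \cite{BT} and
\cite{Ti} for buildings, \cite[\S21]{Bo} for root groups and \cite{BH}
for CAT$(0)$ spaces. Parabolic and Levi subgroups of $G$ are always groups
of $k$-points of such $k$-subgroups of ${\bf G}$.

\subsection{Apartments and charts}
Let ${\bf T}$ be a maximal $k$-split torus of ${\bf G}$, with normalizer
${\bf N}$, centralizer ${\bf Z}$ and Weyl group $W=N/Z$. Fix a
$W$-invariant scalar product on $V=X_*({\bf T})\otimes\R$.
The apartment $\A$ of ${\bf T}$ is an affine space under $V$, on which
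$t\in T$ acts by the translation $\nu(t)$ with
$\chi(\nu(t))=\log|\chi(t)|$ for all characters $\chi$. The building
$X=X_G$ is a proper CAT$(0)$ space, on which $G$ acts properly and
cocompactly by isometries. Any two points lie in an apartment. The closed
chambers form a locally finite covering of $X$, so a compact set is
covered by finitely many apartments.

A \emph{chart} is a map $\iota:V\to X$ of the form $\iota(w)=g(a+w)$, with
$g\in G$ and $a\in\A$. Each $g\in G$ agrees on $\A\cap g^{-1}\A$ with an
element of $N$. Hence changes of charts have their linear part in $W$.

Let $V_G\subset V$ be the common kernel of the roots. There is an
isometric splitting $X=X^{\rm ess}\times V_G$, and $G$ acts by
translations on the second factor. Let $\pi_G:X\to V_G$ be the projection.
In each chart, it is the orthogonal projection up to a constant.
Every apartment is stable under translation by $V_G$.

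\subsection{Retractions}\label{secretraction}
Let $Q=LU$ be a proper parabolic subgroup, with Levi subgroup $L$ and
unipotent radical $U$. When we work with $Q$, we choose ${\bf T}$ inside
${\bf L}$. The convex subset $X_L=L\A$ is the building of $L$, and the
Iwasawa decomposition gives
\begin{equation}\label{iwasawa}
X=UX_L .
\end{equation}
The apartments $q\A$ and the charts $w\mapsto q(a+w)$, with $q\in Q$, are
said to be \emph{adapted} to $Q$. Every closed chamber lies in an adapted
apartment.

Let $V_Q^+$ be the set of $v\in V_L$ on which all roots of $U$ are
positive. For $v\in V_Q^+$, the endpoint $\eta_v\in\partial X$ of the rays
$a+\R_+v$ has stabilizer $Q$. Conversely, the endpoint of a ray whose
direction is not in $V_G$ has a proper parabolic subgroup $Q$ as
stabilizer, and equals $\eta_v$ for some $v\in V_Q^+$.
For $x\in X$ we denote by $x+tv$, $t\ge0$, the ray from $x$ to $\eta_v$
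run at speed $|v|$. In an adapted chart, $\iota(w)+tv=\iota(w+tv)$.

For $y\in X_L$, each $u\in U$ fixes $y+tv$ when $t$ is large. So, if
$x=uy$ and $x'=u'y'$ with $u,u'\in U$ and $y,y'\in X_L$, then
\begin{equation}\label{limit}
d(y,y')=\lim_{t\to\infty}d(x+tv,x'+tv)\le d(x,x').
\end{equation}
Thus $\rho(uy)=y$ defines a $1$-Lipschitz map $\rho:X\to X_L$, which is
equivariant for the projection $Q\to L$. Set
$$h_v(x)=\la v,\pi_L(\rho(x))\ra .$$
In an adapted chart, $h_v(\iota(w))=\la v,w\ra+{\rm const}$. The function
$-h_v/|v|$ is a Busemann function of $\eta_v$. So $h_v$ is concave and
$|v|$-Lipschitz, and each element of $Q$ changes it by a constant.

For a non-divisible root $\al$, let $U_\al$ be the root group; it contains
$U_{2\al}$ if $2\al$ is a root. The product of the $U_\al\subset U$, taken
in any order, maps bijectively onto $U$, and likewise for the subgroup
attached to any closed set of roots of $U$. For $a\in\A$ and a subgroup
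$U'$ of $U$, let $U'(a)$ be the stabilizer of $a$ in $U'$. The groups
$U_\al(a)$ are compact, $U_\al(b)\subset U_\al(a)$ if $\al(a-b)\ge0$, and
\begin{equation}\label{product}
U(a)=\prod_\al U_\al(a)\qquad\text{in any order.}
\end{equation}

\subsection{Lifting apartments}
The next lemma is a relative of the criterion \cite[Theorem 11.53]{AB} for
a set to lie in an apartment.

\begin{Lem}\label{lift}
Let $\B$ be an apartment of $X_L$, and $S$ a subset of $X$ which $\rho$
maps isometrically into $\B$. Then $S\subset u\B$ for some $u\in U$.
\end{Lem}

\begin{proof}
We may assume $\B=\A$. We first treat two points. Let $a,b\in\A$ and
$u\in U$ satisfy $d(a,ub)=d(a,b)$. Write $U=U'U''$, where the subgroup
$U'$ corresponds to the roots with $\al(a-b)\ge0$ and $U''$ to the others.
We claim that
\begin{equation}\label{twopoints}
u\in U'(a)\,U''(b).
\end{equation}
Since $U''(a)\subset U''(b)$ and $U'(b)\subset U'(a)$, formula
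(\ref{product}) gives $U(a)U(b)=U'(a)U''(b)$. It also shows that this set
contains $U(c)$ for all $c\in[a,b]$. Now $\rho$ maps $[a,ub]$
isometrically onto $[a,b]$. Cut $[a,ub]$ into finitely many segments, each
lying in a closed chamber. They have the form $u_i[a_{i-1},a_i]$, with
$u_i\in U$ and with $a=a_0,\dots,a_r=b$ in this order on $[a,b]$. Then
$$u=u_1\,(u_1^{-1}u_2)\cdots(u_r^{-1}u)\in U(a_0)U(a_1)\cdots U(a_r).$$
As $U(a_i)\subset U(a_0)U(a_{i+1})$, this product is $U(a)U(b)$, which
proves (\ref{twopoints}).

Fix $v\in V_Q^+$ and a generic $w\in V$. Number the non-divisible roots
$\al_1,\dots,\al_m$ of $U$ so that $\al_j(w)/\al_j(v)$ is strictly
increasing. Let $U^j$ be the group generated by the $U_{\al_i}$ with
$i\ge j$. By the commutator relations, $U^j=U_{\al_j}\ltimes U^{j+1}$.
Since $U^1=U$ and $U^{m+1}=1$, it is enough to show that, if
$S\subset U^j\A$, then $u^{-1}S\subset U^{j+1}\A$ for some
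$u\in U_{\al_j}$.

Let $p:U^j\to U_{\al_j}$ be the projection, and write each $x\in S$ as
$u_xa_x$ with $u_x\in U^j$ and $a_x\in\A$. For $x,y\in S$, by
(\ref{twopoints}), $u_x^{-1}u_y$ is a product, in some order, of one
element of $U_{\al_i}(a_x)\cup U_{\al_i}(a_y)$ for each $i$. This product
lies in $U^j$, so the factors with $i<j$ are trivial. Hence
$$p(u_x)^{-1}p(u_y)\in U_{\al_j}(a_x)\cup U_{\al_j}(a_y).$$
The compact sets $p(u_x)U_{\al_j}(a_x)$, $x\in S$, are therefore totally
ordered by inclusion, and have a common element $u$. Write $u=p(u_x)s_x$
with $s_x\in U_{\al_j}(a_x)$. Then $u^{-1}x=(u^{-1}u_xs_x)a_x$, and
$u^{-1}u_xs_x$ lies in $\ker p=U^{j+1}$.
\end{proof}

\section{Invariant convex sets}\label{secconvex}

We attach convex functions on $X$ to an algebraic subgroup, and use them
to find a convex set on which it acts cocompactly.

\subsection{Polyhedral sets and functions}

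\begin{Def}
A subset $M$ of $X$ is \emph{polyhedral} if there is a finite set
$\Sigma\subset V$ such that, for every chart $\iota$, the set
$\iota^{-1}(M)$ is defined by finitely many inequalities
$\la s,w\ra\le c$ with $s\in\Sigma$ and $c\in\R$.

A function $f:M\to\R$ on such a set is \emph{polyhedral} if $\Sigma$ can
be chosen so that, for every chart, $f\circ\iota$ is on $\iota^{-1}(M)$
the maximum of finitely many functions $\la s,w\ra+c$ with $s\in\Sigma$.
\end{Def}

The point is that $\Sigma$ does not depend on the chart. Polyhedral sets
are closed and convex. Polyhedral functions are convex and Lipschitz, and
their sublevel sets are polyhedral.

The functions $\la s,\pi_G\ra$, $s\in V$, are polyhedral. So is $-h_v$,
since in any chart it is convex, and is affine on each chamber with
gradient in $-Wv$.

Let $f$ be polyhedral on $M$, and let $\partial M$ be the set of endpoints
of rays in $M$. The \emph{slope} of $f$ at $\zeta\in\partial M$ is
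$\lim_{t\to\infty} f(r(t))/t$, for any unit speed ray $r$ in $M$ ending at
$\zeta$. The following lemma is a form of the optimal direction of Kempf
\cite{Ke} and Rousseau \cite{Ro}.

\begin{Lem}\label{descent}
Let $f$ be a polyhedral function on a non-empty polyhedral set $M$. If $f$
has no minimum, then its slope attains a negative minimum at a unique
point of $\partial M$.
\end{Lem}

\begin{proof}
Let $y\in M$. Take a chart with $\iota(0)=y$ whose image contains a point
of $M$ where $f$ is smaller than $f(y)$. Near $0$, the set $\iota^{-1}(M)$
and the function $f\circ\iota-f(y)$ agree with a cone and a positively
homogeneous function, each determined by a subset of $\Sigma$. By
convexity this function takes a negative value on this cone. There are
only finitely many such pairs. So there is $\varepsilon>0$ such that for
each $y\in M$ there are points $y'\ne y$ of $M$, arbitrarily close to $y$,
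with $f(y')\le f(y)-\varepsilon d(y,y')$.

Fix $x\in M$. For $R>0$, minimize $f$ on the compact set
$$\{y\in M\ :\ d(x,y)\le R,\ \ f(y)\le f(x)-\varepsilon d(x,y)\}.$$
By what precedes, a minimum point is at distance $R$ from $x$. By
convexity, the inequality $f\le f(x)-\varepsilon d(x,\cdot)$ holds on the
whole segment joining $x$ to it. A limit of such segments is a ray of
slope at most $-\varepsilon$. On rays $r$ issued from $x$, the slope is
$\sup_{t>0}(f(r(t))-f(x))/t$. It is thus lower semicontinuous on the
compact set $\partial M$, and has a minimum $-\mu<0$.

Suppose that two distinct rays $r_1,r_2$ from $x$ have slope $-\mu$. There
is $0<\delta<2$ with $d(r_1(t),r_2(t))\ge\delta t$ for large $t$. The
midpoint $z_t$ of $r_1(t)$ and $r_2(t)$ then satisfies
$$f(z_t)\le f(x)-\mu t,\qquad d(x,z_t)\le\theta t,$$
where $\theta=(1-\delta^2/4)^{1/2}<1$. As $f$ is Lipschitz, $z_t$ goes to
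infinity. A limit of the segments $[x,z_t]$ is a ray of slope at most
$-\mu/\theta$, a contradiction.
\end{proof}

\subsection{Gauges}
Let $\Gamma$ be a subgroup of $G$ which preserves a polyhedral set $M$. A
function $f$ on $M$ is \emph{semi-invariant} if $f\circ\gamma-f$ is
constant for each $\gamma\in\Gamma$. Such a function is invariant as soon
as it is bounded below or above.

\begin{Def}
A \emph{gauge} for $\Gamma$ on $M$ is a pair $(f_1,f_2)$ of semi-invariant
polyhedral functions on $M$ such that $f_1-f_2$ is $\Gamma$-invariant and
each set $\{f_1-f_2\le c\}$ lies in $\Gamma D$ for some compact set $D$.
\end{Def}

These invariance and compactness conditions remain true after restriction
to a closed $\Gamma$-invariant subset.

We shall build gauges from lengths of vectors, in the spirit of Kempf and
Ness \cite{KN}. The norms we need come from the functoriality of buildings
\cite{La}. Here is a direct construction.

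\begin{Lem}\label{norms}
Let $E$ be a finite dimensional algebraic representation of ${\bf G}$ over
$k$. There are norms $\|\cdot\|_x$ on $E$, for $x\in X$, such that
$\|ge\|_{gx}=\|e\|_x$ for all $g\in G$ and $e\in E$, and such that
$x\mapsto\log\|e\|_x$ is polyhedral for each $e\ne0$.
\end{Lem}

\begin{proof}
Assume first that ${\bf G}$ is split. Take a Chevalley model over the
valuation ring $\mathcal O$, with root homomorphisms $x_\al$ and
corresponding special point $o\in\A$. Take a lattice of $E$ stable under
this group scheme \cite[I.10.4]{Ja}, and let $\|\cdot\|_o$ be its norm.
The lattice is the sum of its weight spaces. If $e=\sum e_\chi$ is the
weight decomposition of $e\in E$, set
$$\|e\|_{o+w}=\max_\chi\ \|e_\chi\|_o\exp(-\chi(w)).$$
This family is equivariant under $T$ and ${\bf N}(\mathcal O)$, hence
under $N$. We have $x_\al(s)e_\chi=\sum_{n\ge0}s^ne_n$, where $e_n$ has
weight $\chi+n\al$ and $\|e_n\|_o\le\|e_\chi\|_o$. So $x_\al(s)$ preserves
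$\|\cdot\|_{o+w}$ when $|s|\le\exp\al(w)$, that is, when it fixes $o+w$.
The stabilizer of $a\in\A$ is generated by its intersections with $N$ and
with the root groups, so it preserves $\|\cdot\|_a$. Therefore
$\|e\|_{ga}=\|g^{-1}e\|_a$ is well defined. In any chart, $\log\|e\|$ is a
maximum of affine functions whose linear parts are opposites of weights of
$E$.

In general, let $k'$ be a finite Galois extension splitting ${\bf G}$.
There is a $G$-equivariant map from $X$ to the building of ${\bf G}(k')$
which sends $\A$ affinely into an apartment \cite[2.6]{Ti}. Pull back the
norms on $E\otimes k'$ and restrict them to $E$. On $\A$, the linear parts
which occur lie in a finite set independent of $e$. By equivariance, the
same set serves for all charts.
\end{proof}

\begin{Prop}\label{gauge}
For every algebraic $k$-subgroup ${\bf R}$ of ${\bf G}$, the group $R$ has
a gauge on $X$.
\end{Prop}

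\begin{proof}
Replacing ${\bf R}$ by the Zariski closure of $R$, we may assume that it
is smooth. By Chevalley's theorem \cite[5.1, 6.8]{Bo}, there are a
representation $E$ and a non-zero $e\in E$ such that $g\mapsto g[e]$
identifies ${\bf G}/{\bf R}$ with a locally closed orbit ${\bf O}$ in
$\mathbb P(E)$. For large $m$, the forms of degree $m$ over $k$ which
vanish on $\overline{\bf O}\smallsetminus{\bf O}$ have no other common
zero in $\mathbb P(E)$. They form a representation of ${\bf G}$, since $G$
is Zariski dense. Let $E'$ be its dual, and $\Pi:E\to E'$ the evaluation
map. This map is equivariant and homogeneous of degree $m$, and
$\Pi(e)\ne0$. Set
$$f_1(x)=m\log\|e\|_x,\qquad f_2(x)=\log\|\Pi(e)\|_x .$$
These functions are polyhedral by Lemma \ref{norms}. The group $R$
multiplies $e$ by a character, and $\Pi(e)$ by its $m$-th power. So they
are semi-invariant, and $f_1-f_2$ is invariant.

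If $(f_1-f_2)(gx_0)\le c$, then $g^{-1}[e]$ lies in
$$\{[y]\in\overline{\bf O}(k)\ :\
\|\Pi(y)\|_{x_0}\ge \exp(-c)\,\|y\|_{x_0}^m\},$$
which is a compact subset of ${\bf O}(k)$. The orbit maps
${\bf G}\to{\bf O}$ are smooth, hence open on $k$-points. So $G[e]$ is
open and closed in ${\bf O}(k)$, and is homeomorphic to $G/R$. It follows
that $g\in R\,\Omega$ for a compact set $\Omega\subset G$ depending only
on $c$. This is enough, because $f_1-f_2$ is Lipschitz and $X$ lies within
bounded distance of $Gx_0$.
\end{proof}

\subsection{A cocompact convex set}

\begin{Prop}\label{core}
Let $\Gamma$ be a subgroup of $G$ which lies in no proper parabolic
subgroup. Suppose that $\Gamma$ preserves a non-empty polyhedral set $M$
and has a gauge on it. Then $M$ contains a non-empty $\Gamma$-invariant
polyhedral set $Y$ with $Y\subset\Gamma D$ for some compact set $D$.
\end{Prop}

\begin{proof}
Let $f$ be a semi-invariant polyhedral function on $M$. Choose $x\in M$
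and a chart with $\iota(0)=x$. Let $\la s,w\ra+c$ be one of the affine
functions whose maximum is $f\circ\iota$. The function
$f'=f-\la s,\pi_G\ra$ is polyhedral and semi-invariant, and it is bounded
below on $M\cap(x+V_G)$.

Suppose that $f'$ has no minimum. Its slope is $\Gamma$-invariant, so
$\Gamma$ fixes the point $\zeta$ given by Lemma \ref{descent}. The slope
at $\zeta$ is negative, so the direction of $\zeta$ is not in $V_G$. Then
the stabilizer of $\zeta$ is a proper parabolic subgroup containing
$\Gamma$, which is excluded. Hence $f'$ has a minimum. The set of its
minimum points is a non-empty invariant polyhedral set, on which
$f=\la s,\pi_G\ra+{\rm const}$.

Let $(f_1,f_2)$ be a gauge. Apply this construction to $f_1$, and then to
$f_2$ on the set obtained. We get a non-empty invariant polyhedral set
$M'\subset M$ on which $f_1-f_2=\la s',\pi_G\ra+{\rm const}$ for some
$s'\in V$. Any non-empty level set $Y$ of $f_1-f_2$ in $M'$ is polyhedral
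and has the required properties.
\end{proof}

\section{$KAH$ decomposition}\label{seckah}

\subsection{Normal rays}
Let $Y$ be a non-empty polyhedral set, and $p_Y:X\to Y$ the nearest point
projection. Let $Q=LU$ be a proper parabolic subgroup. For $v\in V_Q^+$,
let $Y_v$ be the set, possibly empty, of maximum points of $h_v$ on $Y$.
It is polyhedral, and it is invariant under the stabilizer of $Y$ in $Q$.

\begin{Lem}\label{normal}
\begin{enumerate}
\item[(a)] If $y\in Y$ and $p_Y(y+v)=y$, then $y\in Y_v$.
\item[(b)] As $v$ ranges over $V_Q^+$, only finitely many sets $Y_v$
occur.
\item[(c)] The retraction $\rho:X\to X_L$ is isometric on each $Y_v$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $y\in Y$. For an adapted chart with $\iota(0)=y$, consider the normal
cone
$$C_\iota=\{v\in V\ :\ \la v,w\ra\le0
\text{ for all }w\in\iota^{-1}(Y)\}.$$
The images of these charts cover a neighborhood of $y$, and a local
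maximum of the concave function $h_v$ on $Y$ is a global one. Hence
\begin{equation}\label{criterion}
y\in Y_v\iff v\in C_\iota\text{ for all adapted charts with }\iota(0)=y .
\end{equation}

(a) In each of these charts $y+v=\iota(v)$. So $0$ is the point of
$\iota^{-1}(Y)$ nearest to $v$, which means that $v\in C_\iota$.

(b) Each cone $C_\iota$ is spanned by a subset of the finite set $\Sigma$
attached to $Y$. By (\ref{criterion}), $Y_v$ depends only on which of
these finitely many cones contain $v$.

(c) For $y\in Y_v$, $z\in Y$ and $t\ge0$, we have
$$|v|\,d(y+tv,z)\ge h_v(y+tv)-h_v(z)\ge t|v|^2 .$$
So $p_Y(y+tv)=y$. Since $p_Y$ is $1$-Lipschitz, it follows that
$d(y+tv,y'+tv)\ge d(y,y')$ for all $y,y'\in Y_v$. Now apply (\ref{limit}).
\end{proof}

\subsection{The induction}
In positive characteristic, the image of $H\cap Q$ in $L$ can be far from
algebraic. We therefore work with a wider class of groups, and carry the
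gauges along.

\begin{Def}
A pair $(\Gamma,M)$ is \emph{admissible} for $G$ if $\Gamma$ is a subgroup
of $G$ with finitely many orbits on $G/P$, if $M$ is a $\Gamma$-invariant
polyhedral subset of $X_G$, and if $\Gamma\cap Q$ has a gauge on $M$ for
every parabolic subgroup $Q$, including $Q=G$.
\end{Def}

\begin{Prop}\label{induction}
If $(\Gamma,M)$ is admissible for $G$, then $M$ is covered by the
$\Gamma$-translates of finitely many apartments.
\end{Prop}

\begin{proof}
We use induction on $\dim{\bf G}$, and we may assume that $M$ is not
empty.

The hypothesis on $G/P$ implies that the parabolic subgroups of $G$ fall
into finitely many $\Gamma$-conjugacy classes. For a parabolic subgroup
$Q=LU$, let $\Gamma_L$ be the image of $\Gamma\cap Q$ in $L$. The
parabolic subgroups $Q'$ of $L$ correspond to the parabolic subgroups
$Q'U$ of $G$ contained in $Q$, and $\Gamma_L\cap Q'$ is the image of
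$\Gamma\cap Q'U$. An element of $G$ which conjugates two minimal parabolic
subgroups contained in $Q$ belongs to $Q$. Hence $\Gamma_L$ has finitely
many orbits on the minimal parabolic subgroups of $L$.

\smallskip
\emph{First case: $\Gamma$ lies in a proper parabolic subgroup $Q^-$.}
By (\ref{iwasawa}), $X$ is the union of the $X_L$, where $L$ runs over the
Levi subgroups of $Q^-$. These are the groups $L=Q\cap Q^-$ with $Q$
opposite to $Q^-$, so they form finitely many $\Gamma$-conjugacy classes.
For each of them, $\Gamma\cap Q=\Gamma\cap L=\Gamma_L$. Charts of $X_L$
are charts of $X$, so by restricting the gauges we see that
$(\Gamma_L,M\cap X_L)$ is admissible for $L$. We conclude by applying the
induction hypothesis to one $L$ in each class.

\smallskip
\emph{Second case: $\Gamma$ lies in no proper parabolic subgroup.}
Let $Y\subset M$ be given by Proposition \ref{core}. The set $Y+V_G$ is
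covered by the $\Gamma$-translates of finitely many apartments.

Let $x\notin Y+V_G$ and $y=p_Y(x)$. Extend the segment $[y,x]$ to a ray
inside an apartment. The stabilizer of its endpoint is a proper parabolic
subgroup $Q=LU$, and $x=y+v$ for some $v\in V_Q^+$. By Lemma
\ref{normal}(a), $y$ lies in $Y_v$. Moreover, any apartment adapted to $Q$
which contains $y$ also contains $x$. After moving $x$ by $\Gamma$, we may
assume that $Q$ belongs to a fixed finite set. By Lemma \ref{normal}(b),
there are then finitely many possibilities for $Y_v$. So it suffices to
prove that
\begin{quote}
\emph{$Y_v$ is covered by the $(\Gamma\cap Q)$-translates of finitely many
apartments adapted to $Q$.}
\end{quote}

By Lemma \ref{normal}(c), $\rho$ is a $(\Gamma\cap Q)$-equivariant
isometry from $Y_v$ onto a subset $M_L$ of $X_L$. Let $\tau:M_L\to Y_v$ be
its inverse. For each chart $\iota$ of $X_L$, Lemma \ref{lift} applied to
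$S=Y_v\cap\rho^{-1}(\iota(V))$ gives $u\in U$ such that
\begin{equation}\label{transfer}
\iota^{-1}(M_L)=(u\iota)^{-1}(Y_v),\quad\text{and}\quad
\tau\circ\iota=u\iota\ \text{ on this set.}
\end{equation}
Here $u\iota$ is a chart of $X$. Hence $M_L$ is polyhedral in $X_L$, and
$f\circ\tau$ is polyhedral for every polyhedral function $f$ on $M$.
If $Q'$ is a parabolic subgroup of $L$ and $(f_1,f_2)$ is a gauge for
$\Gamma\cap Q'U$ on $M$, then $(f_1\circ\tau,f_2\circ\tau)$ is a gauge for
$\Gamma_L\cap Q'$ on $M_L$. Thus $(\Gamma_L,M_L)$ is admissible for $L$.

By induction, $M_L\subset\Gamma_L\B_1\cup\dots\cup\Gamma_L\B_r$ for some
apartments $\B_j$ of $X_L$. By (\ref{transfer}), there are $u_j\in U$ with
$\tau(M_L\cap\B_j)\subset u_j\B_j$. The apartments $u_j\B_j$ are adapted
to $Q$, and their $(\Gamma\cap Q)$-translates cover $Y_v$.
\end{proof}

\subsection{Covering the building}

\begin{proof}[Proof of Theorem \ref{cover}]
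Proposition \ref{gauge}, applied to the groups ${\bf H}\cap{\bf Q}$, shows
that $(H,X)$ is admissible. Proposition \ref{induction} gives the first
assertion.

For the second, it is enough to cover the apartment $\A$ by finitely many
apartments through a given point $x$. For each of the finitely many
minimal parabolic subgroups $P'\supset T$, choose by (\ref{iwasawa}) a
$P'$-translate $\A_{P'}$ of $\A$ containing $x$. Let $y\ne x$ be a point
of an open chamber of $\A$. Near $y$, the segment $[x,y]$ lies in $\A$, so
it can be continued inside $\A$ to a geodesic ray. The endpoint of this
ray lies in $\partial\A$ and is fixed by some $P'\supset T$. It therefore
lies in $\partial\A_{P'}$. So the whole ray, and in particular $y$, lies
in $\A_{P'}$. Taking closures gives $\A\subset\bigcup\A_{P'}$.
\end{proof}

\begin{proof}[Proof of {\rm (i)$\Rightarrow$(iv)$\Rightarrow$(iii)} in
Theorem \ref{main}]
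Assume (i). Take the apartments $\A_i$ of Theorem \ref{cover} through
$x_0$, and let ${\bf T}_i$, ${\bf Z}_i$, ${\bf N}_i$ be the corresponding
tori, centralizers and normalizers. For $g\in G$, there are $h\in H$ and
$i$ with $hg^{-1}x_0\in\A_i$. Two points of $\A_i$ in the same $G$-orbit
are in the same $N_i$-orbit. As $x_0$ is special,
$N_i=Z_i\,(N_i\cap K_0)$. Hence $hg^{-1}\in Z_iK_0$, that is,
$g\in K_0Z_ih$. This is (iv).

Finally, (iv) implies (iii) because the groups $Z_i/T_i$ are compact.
\end{proof}

If one allows a compact subset in place of $K_0$, the tori can be
prescribed.

\begin{Cor}\label{prescribed}
Assume {\rm (i)}, and let $P_1,\dots,P_r$ represent the $H$-conjugacy
classes of minimal parabolic subgroups. Choose any maximal $k$-split torus
${\bf T}_j$ in each ${\bf P}_j$. Let $T_j^-$ be the set of $t\in T_j$ with
$|\al(t)|\le1$ for all roots $\al$ of ${\bf P}_j$. Then
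$G=K(T_1^-\cup\dots\cup T_r^-)H$ for some compact set $K$.
\end{Cor}

\begin{proof}
An apartment is a finite union of sectors, each pointing to a minimal
parabolic subgroup. Any sector pointing to $P_j$ is at finite Hausdorff
distance from $(T_j^-)^{-1}x_0$. By Theorem \ref{cover}, there is thus a
constant $C$ such that, for each $g\in G$, one has
$d(g^{-1}x_0,h^{-1}t^{-1}x_0)\le C$ for some $h\in H$ and
$t\in\bigcup T_j^-$. Then $gh^{-1}t^{-1}$ lies in the compact set of
elements which move $x_0$ by at most $C$.
\end{proof}

\section{Finiteness of the number of orbits}\label{secconverse}

We now finish the proof of Theorem \ref{main}. We may assume that
${\bf H}$ is smooth, by passing to the Zariski closure of $H$. We use the
following theorem of Bernstein and Zelevinsky \cite[\S6 and Appendix]{BZ}:
for an algebraic action over $k$, the orbits of the group of $k$-points
are locally closed. An $H$-orbit in $G/P$ is therefore either open or
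nowhere dense. In particular, (ii) holds as soon as finitely many orbits
have a dense union.

Choose $T\subset P$, and let $U^-$ be the unipotent radical of the
parabolic subgroup containing $T$ opposite to $P$.

\subsection{From the decomposition to open orbits}

\begin{proof}[Proof of {\rm (iii)$\Rightarrow$(ii)}]
Taking inverses and conjugating the tori into $T$, we get
$G=\bigcup_{i=1}^nHg_iT\Omega$ with $\Omega$ compact. We show that the
finitely many orbits $Hg_iwP$, $w\in W$, have a dense union.

Let $g\in G$. Choose $a\in T$ such that $a^jua^{-j}\to1$ as $j\to\infty$,
uniformly for $u$ in compact subsets of $U^-$. Write
$ga^j=h_jg_it_j\omega_j$ with $h_j\in H$, $t_j\in T$ and
$\omega_j\in\Omega$. Along a subsequence, $i$ is constant and $\omega_j$
converges to some $\omega$. The open sets $U^-Pw^{-1}$, $w\in N$, cover
$G$. So there is $w\in N$ such that, for large $j$, we have
$\omega_j^{-1}wP=u_jP$ with $u_j$ bounded in $U^-$. Then
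$$h_jg_iwP=h_jg_it_jwP=ga^j\omega_j^{-1}wP=g\,a^ju_ja^{-j}P,$$
and this converges to $gP$.
\end{proof}

\subsection{The union of the open orbits}
In characteristic $p$, the union of the open orbits need not contain a
non-empty Zariski open set (see section \ref{secpositive}). It does so
after a restriction of scalars. For a closed subfield $k_0$ of finite
index in $k$, call \emph{$k_0$-topology} the Zariski topology on the
$k$-points of a variety, seen as the $k_0$-points of its Weil restriction.

\begin{Lem}\label{zariski}
If $H$ has an open orbit on $G/P$, then for some $k_0$ the union of the
open double cosets $HgP$ contains a non-empty $k_0$-open subset of $G$.
\end{Lem}

\begin{proof}
In characteristic zero, an orbit is open exactly when the orbit map is a
submersion. This is a Zariski open condition, so $k_0=k$ works. Assume
that $k$ has characteristic $p$, and let $t$ be a uniformizer. We use the
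coordinate functions $\lambda_q$ familiar from the model theory of
separably closed fields.

Let $H\xi$ be an open orbit. The stabilizer of $\xi$ in ${\bf H}$ has a
smooth $k$-subgroup ${\bf S}$ with the same points in every separable
extension of $k$ \cite[Lemma C.4.1]{CGP}. Let ${\bf D}={\bf H}/{\bf S}$,
and let $\varphi:{\bf D}\to{\bf G}/{\bf P}$ be the orbit map. As ${\bf S}$
is smooth, the $H$-orbits in ${\bf D}(k)$ are open. Moreover $\varphi$ is
injective on points with values in any separably closed field which is
separable over $k$. Identify the big cell $U^-P/P$ with $k^m$, and set
$O=H\xi\cap k^m$. This is a non-empty open set. Choose a map of sets
$z:O\to{\bf D}(k)$ with $\varphi\circ z={\rm id}$.

For each power $q$ of $p$, every $y\in k$ has a unique expression
$y=\sum_{0\le i<q}t^iy_i^q$. This defines a homeomorphism
$\lambda_q:k^m\to k^{mq}$. Let $F_q$ be the field of functions
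$r\circ\lambda_q$, where $r$ is a rational function over $k$. They are
defined on dense open subsets of $k^m$. We have
$F_q\subset F_{pq}^{\,p}(t)\subset F_{pq}$, so the field $F=\bigcup_qF_q$
satisfies $F=F^p(t)$.

Take an ultrafilter on $O$ which contains all dense open subsets of $O$,
and let $\tilde k$ be the corresponding ultrapower of $k$. Then
$k\subset F\subset\tilde k$. Since $k=k^p(t)$, $F=F^p(t)$ and $t$ is not a
$p$-th power in $\tilde k$, both extensions are separable, by Mac Lane's
criterion. The map $z$ defines a point $\tilde z\in{\bf D}(\tilde k)$. Its
image under $\varphi$ is the point $\tilde y\in F^m$ given by the
coordinate functions.

The coordinates of $\tilde z$ in an affine chart of ${\bf D}$ generate an
$F$-subalgebra $R$ of $\tilde k$. It is geometrically reduced, so the
points of ${\rm Spec}\,R$ over a separable closure $F^s$ are dense. They
are points of ${\bf D}(F^s)$ above $\tilde y$, and there is at most one
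such point. Hence $R=F$, and $\tilde z\in{\bf D}(F_q)$ for some $q$.

This means that there are a non-zero polynomial $f$ in $mq$ variables and
a $k$-morphism $r:\{f\ne0\}\to{\bf D}$ such that
$\varphi\circ r\circ\lambda_q$ is the identity on
$O'=\{f\circ\lambda_q\ne0\}$. The map $r\circ\lambda_q$ is continuous on
$O'$, and the $H$-orbits in ${\bf D}(k)$ are open. So every point of $O'$
has an open orbit. Finally, for $k_0=k^q$, the function
$(f\circ\lambda_q)^q$ is a polynomial on the $k_0$-vector space $k^m$.
Hence the preimage of $O'$ in $G$ is $k_0$-open.
\end{proof}

\subsection{From open orbits to all orbits}
We use Matsuki's reduction to rank one \cite{Ma}; see also \cite{KZ}.
The rank one case is a statement about trees.

\begin{Lem}\label{tree}
Let a group $R$ act on a locally finite tree $\mathcal T$. Suppose that
its orbits in $\partial\mathcal T$ are locally closed, and that finitely
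many of them have a dense union. Then it has finitely many orbits in
$\partial\mathcal T$.
\end{Lem}

\begin{proof}
As above, the open orbits are finite in number and have a dense union. Fix
a vertex $o$, and let $\Lambda\subset\partial\mathcal T$ be the set of
limit points of $Ro$.

Let $\xi\notin\Lambda$. There are an open orbit $R\xi_0$ and elements
$r_j\in R$ with $r_j\xi_0\to\xi$. Choose $m$ such that $R\xi_0$ contains
every end whose ray from $o$ shares its first $m$ edges with $[o,\xi_0)$.
Some half-tree with end $\xi$ misses $Ro$. Hence, for large $j$, the rays
from $r_jo$ to $\xi$ and to $r_j\xi_0$ share their first $m$ edges. So
$r_j^{-1}\xi\in R\xi_0$. Thus all orbits outside $\Lambda$ are open.

If $\Lambda$ is not empty, $R$ fixes at most two ends. Let
$\xi\in\Lambda$ be an end which is not fixed, and let $\xi'\ne\xi$ lie in
its orbit. If $r_jo\to\zeta\in\Lambda$, the lines $r_j(\xi,\xi')$ contain
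points tending to $\zeta$. So $\zeta$ is a limit of ends of these lines.
Hence $R\xi$ is dense in $\Lambda$. Being locally closed, it is open in
$\Lambda$. Two such orbits must meet, so $\Lambda$ consists of at most
three orbits.
\end{proof}

\begin{proof}[Proof of {\rm (ii)$\Rightarrow$(i)}]
Take $k_0$ as in Lemma \ref{zariski}. Call a subset of $G$ \emph{good} if
it is non-empty, $k_0$-open, and a finite union of double cosets $HgP$.
By (ii) and Lemma \ref{zariski}, the $k_0$-interior of the union of the
open double cosets is good.

For a simple root $\al$, let $P_\al\supset P$ be the corresponding
parabolic subgroup of semisimple $k$-rank one. By the Bruhat
decomposition, $G$ is a finite product of such subgroups. It is therefore
enough to show that, if $G_1$ is good, so is $G_1P_\al$.

This set is $k_0$-open, as a union of translates of $G_1$. It is a finite
union of sets $HgP_\al$ with $g\in G_1$. The double cosets in $HgP_\al$
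correspond to the orbits of $R=g^{-1}Hg\cap P_\al$ on $P_\al/P$, which is
the space of ends of the tree of the Levi factor of $P_\al$. These orbits
are traces of orbits of $g^{-1}Hg$, so they are locally closed. The set
$\{u\in U_{-\al}:gu\in G_1\}$ is a non-empty Zariski open subset of an
affine space over $k_0$. It is thus dense in $U_{-\al}$ for the usual
topology, and its image in $P_\al/P$ is dense. This image meets only
finitely many $R$-orbits. We conclude by Lemma \ref{tree}.
\end{proof}

\noindent{\bf Remark.}
It is essential in this section that $H$ be algebraic. A cocompact lattice
of ${\rm SL}(2,k)$ satisfies (iii), but not (i).

\section{Examples}\label{secexample}

\subsection{Symmetric spaces}
Let ${\rm char}(k)\ne2$, let $\sigma$ be a $k$-involution of ${\bf G}$ and
let ${\bf H}$ be open in ${\bf G}^\sigma$. Helminck and Wang
\cite[2.4, 6.16]{HW} proved that (i) holds, and that each minimal
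parabolic $k$-subgroup contains a $\sigma$-stable maximal $k$-split torus.
So Theorem \ref{cover} and the decomposition (iv) hold, in residual
characteristic $2$ as well. For orthogonal groups, this gives the
positive answers stated at the start of the paper.

Take the tori ${\bf T}_j$ of Corollary \ref{prescribed} to be
$\sigma$-stable. Let ${\bf S}_j$ be the largest subtorus of ${\bf T}_j$ on
which $\sigma$ is the inversion. The subgroup $S_j\,(T_j\cap H)$ is
cocompact in $T_j$, so $G=K(\bigcup S_j)H$ for a larger compact set $K$.
We may enlarge each ${\bf S}_j$ to a maximal $k$-split torus among those
inverted by $\sigma$. After enlarging $K$ again, we may also replace it by
any $H$-conjugate. This is Theorem 1.1 of \cite{BO}.

In characteristic $2$, both behaviors occur. Let $t$ be a uniformizer, and
let $\sigma$ be the conjugation by
$\left(\begin{smallmatrix}0&t\\1&0\end{smallmatrix}\right)$.
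In $\GL(2,k)$ the fixed group is $k(\sqrt t)^\times$. It is transitive on
$\mathbb P^1(k)$, so (iv) holds. In ${\rm SL}(2,k)$ the fixed group is
trivial, since $a^2+tb^2=1$ forces $(a,b)=(1,0)$. So (iii) fails.

\subsection{Characteristic zero}
Suppose that ${\rm char}(k)=0$ and that ${\bf H}$ has a Zariski open orbit
${\bf O}$ on ${\bf G}/{\bf P}$. The open $H$-orbits are the orbits in the
non-empty set ${\bf O}(k)$, and they are finite in number by the theorem
of Borel and Serre \cite{BS}. Conversely, an open $H$-orbit is Zariski
dense. Theorem \ref{main} thus gives the following.

\begin{Cor}
If ${\rm char}(k)=0$, each of the decompositions {\rm (iii)} and
{\rm (iv)} holds if and only if ${\bf H}$ is $k$-spherical.
\end{Cor}

\subsection{Positive characteristic}\label{secpositive}
Condition (ii) holds whenever the $k$-points of a non-empty Zariski open
subset of ${\bf G}/{\bf P}$ meet only finitely many $H$-orbits. This is
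often plain linear algebra, valid over any field. The symplectic
Gram-Schmidt process shows that ${\rm Sp}(2n,k)\subset\GL(2n,k)$ is
transitive on generic flags. For the diagonal subgroup $\GL(n,k)$ of
$\GL(n,k)\times\GL(n+1,k)$, a generic pair of flags amounts to two
opposite flags of $k^n$ and a vector with non-zero coordinates in an
associated basis, and these data form a single orbit. In both cases (iv)
holds in every characteristic.

On the other hand, sphericity is not sufficient in any characteristic
$p>0$. The torus $\{{\rm diag}(s^{p+1},s)\}$ of $\GL(2)$ has a Zariski
open orbit on $\mathbb P^1$. The orbits of its $k$-points, other than $0$
and $\infty$, are indexed by the infinite group $k^\times/k^{\times p}$.
So (iii) fails. For $p=2$, the same argument applies to the orthogonal
group of the form $xy$.

Finally, let $q>1$ be a power of $p$, and let ${\bf H}$ be the graph of
the $q$-th power Frobenius map in ${\rm PGL}(2)\times{\rm PGL}(2)$. Its
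orbits on $\mathbb P^1(k)\times\mathbb P^1(k)$ correspond to the orbits of
the affine group of $k^q$ on $\mathbb P^1(k)$. These are $\{\infty\}$,
$k^q$, and one orbit for each line of the $(q-1)$-dimensional
$k^q$-vector space $k/k^q$. So this spherical subgroup admits a polar
decomposition exactly when $q=2$. The complement of the open orbit is then
Zariski dense, which is why Lemma \ref{zariski} needs the subfield $k_0$.

\begin{thebibliography}{KKSS}

\bibitem[AB]{AB} P. Abramenko and K. Brown,
\emph{Buildings: theory and applications},
Grad. Texts in Math. 248, Springer, 2008.

\bibitem[BO]{BO} Y. Benoist and H. Oh,
\emph{Polar decomposition for $p$-adic symmetric spaces},
Int. Math. Res. Not. (2007); arXiv:math/0612305.

\bibitem[BZ]{BZ} I. Bernstein and A. Zelevinsky,
\emph{Representations of the group $GL(n,F)$ where $F$ is a
non-archimedean local field}, Russian Math. Surveys 31 (1976).

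\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed.,
Springer, 1991.

\bibitem[BS]{BS} A. Borel and J.-P. Serre,
\emph{Th\'eor\`emes de finitude en cohomologie galoisienne},
Comment. Math. Helv. 39 (1964).

\bibitem[BH]{BH} M. Bridson and A. Haefliger,
\emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BT]{BT} F. Bruhat and J. Tits,
\emph{Groupes r\'eductifs sur un corps local I, II},
Publ. Math. IH\'ES 41 (1972) and 60 (1984).

\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad,
\emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem[DS]{DS} P. Delorme and V. S\'echerre,
\emph{An analogue of the Cartan decomposition for $p$-adic reductive
symmetric spaces}, arXiv:math/0612545; version for split groups in
Pacific J. Math. 251 (2011).

\bibitem[GN]{GN} D. Gaitsgory and D. Nadler,
\emph{Spherical varieties and Langlands duality},
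Mosc. Math. J. 10 (2010).

\bibitem[HW]{HW} A. Helminck and S. Wang,
\emph{On rationality properties of involutions of reductive groups},
Adv. Math. 99 (1993).

\bibitem[Ja]{Ja} J. C. Jantzen,
\emph{Representations of algebraic groups}, 2nd ed.,
Amer. Math. Soc., 2003.

\bibitem[Ke]{Ke} G. Kempf, \emph{Instability in invariant theory},
Ann. of Math. 108 (1978).

\bibitem[KN]{KN} G. Kempf and L. Ness,
\emph{The length of vectors in representation spaces},
in Lecture Notes in Math. 732, Springer, 1979.

\bibitem[KK]{KK} F. Knop and B. Kr\"otz,
\emph{Reductive group actions}, arXiv:1604.01005.

\bibitem[KKSS]{KKSS} F. Knop, B. Kr\"otz, E. Sayag and H. Schlichtkrull,
\emph{Simple compactifications and polar decomposition of homogeneous real
spherical spaces}, Selecta Math. 21 (2015); arXiv:1402.3467.

\bibitem[KZ]{KZ} F. Knop and V. Zhgoon,
\emph{Complexity of actions over perfect fields}, arXiv:2006.11659.

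\bibitem[La]{La} E. Landvogt,
\emph{Some functorial properties of the Bruhat-Tits building},
J. Reine Angew. Math. 518 (2000).

\bibitem[LV]{LV} D. Luna and T. Vust,
\emph{Plongements d'espaces homog\`enes},
Comment. Math. Helv. 58 (1983).

\bibitem[Ma]{Ma} T. Matsuki, \emph{Orbits on flag manifolds},
Proc. Internat. Congress of Mathematicians (Kyoto, 1990), 1991.

\bibitem[Ro]{Ro} G. Rousseau,
\emph{Immeubles sph\'eriques et th\'eorie des invariants},
C. R. Acad. Sci. Paris 286 (1978).

\bibitem[Sa]{Sa} Y. Sakellaridis,
\emph{Spherical varieties and integral representations of $L$-functions},
Algebra Number Theory 6 (2012); arXiv:0905.4245.

\bibitem[SV]{SV} Y. Sakellaridis and A. Venkatesh,
\emph{Periods and harmonic analysis on spherical varieties},
Ast\'erisque 396 (2017); arXiv:1203.0039.

\bibitem[Ti]{Ti} J. Tits, \emph{Reductive groups over local fields},
Proc. Sympos. Pure Math. 33, part 1, Amer. Math. Soc., 1979.

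\end{thebibliography}
\end{document}
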